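\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[centertags]{amsmath}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tail}{\overline\Phi}
\DeclareMathOperator{\re}{Re}
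\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sharp tails for roots of random Littlewood polynomials]{Sharp tails for the number of roots of a random Littlewood polynomial inside the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the proportion of polynomials $\sum_{k=0}^{n-1}\pm z^k$ whose number of roots in the unit disk differs from $n/2$ by at least $t$ is at most $Ce^{-ct^2/n}$. This is sharp, up to the constants, for all $0\le t\le n/2$. For $\sqrt n\ll t\ll n$ we find the exact constant in the exponent, as part of a Cram\'er-type theorem.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge2$, let $X=(X_0,\ldots,X_{n-1})$ be uniformly distributed in $\{-1,1\}^n$, and consider the random \emph{Littlewood polynomial}
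\[
P(z):=\sum_{k=0}^{n-1}X_kz^k .
\]
We write $\nu_n$ for the counting measure of its roots, with multiplicity, and $\bD$ for the open unit disk. Problem~4.15 in Hayman's book \cite{hayman} asks whether $\nu_n(\bD)=n/2+o(n)$ for all but $o(2^n)$ choices of signs. Yakir \cite{yakir} answered this by proving that
\begin{equation}\label{eq:yakir}
\lim_{n\to\infty}\bP\left(\left|\nu_n(\bD)-\frac n2\right|\ge n^{9/10}\right)=0,
\end{equation}
and suggested that the deviations have order $\sqrt n$; see \cite{hare} for numerical evidence. Recently Kawada \cite{kawada} confirmed this order. He showed that the number of roots in the closed disk has variance $\sigma^2n+\cO(n^{799/800})$, where
\begin{equation}\label{eq:sigma}
\sigma^2:=\frac1\pi\int_\bR\frac{R(s)^2R'(s)^2}{1-R(s)^2}\dd s=0.1392\ldots,\qquad R(s):=\frac{\sin(s/2)}{s/2}.
\end{equation}
He also showed that a deviation larger than $Cn^{3/4}\sqrt{\log n}$ has probability $\cO(n^{-3})$. This gives the almost sure version of \eqref{eq:yakir} asked for by Erd\H{o}s, for which \cite{kawada} also reports earlier informal arguments by Chojecki and by Kwon and Zou.

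These results bound the proportion of exceptional polynomials by a power of $n$. Our first theorem gives the correct exponential order for deviations of every size.

\begin{theorem}\label{thm:tail}
There are absolute constants $C,c>0$ such that for all $n\ge2$ and $0\le t\le n/2$,
\[
c\,e^{-Ct^2/n}\le\bP\left(\left|\nu_n(\bD)-\frac n2\right|\ge t\right)\le Ce^{-ct^2/n}.
\]
\end{theorem}

Thus Hayman's $o(2^n)$ can be made exponentially smaller than $2^n$: for $0<\eps\le\frac12$, all but $C2^ne^{-c\eps^2n}$ of the polynomials have between $(\frac12-\eps)n$ and $(\frac12+\eps)n$ roots in $\bD$. We deduce Theorem~\ref{thm:tail} from a more precise statement. Let $\tail(x)$ be the probability that a standard normal variable exceeds $x$.

\begin{theorem}\label{thm:cramer}
There are absolute constants $\alpha,C,c>0$ such that for all $x\ge0$ with $1+x\le c\sqrt n$, and for either choice of sign,
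\[
\left|\log\frac{\bP\big(\pm(\nu_n(\bD)-\frac n2)\ge x\sigma\sqrt n\big)}{\tail(x)}\right|\le C(1+x)^2\left(\frac{1+x}{\sqrt n}\right)^{\alpha}.
\]
The same holds for the closed disk.
\end{theorem}

In particular, whenever $t/\sqrt n\to\infty$ and $t/n\to0$,
\begin{equation}\label{eq:mdp}
\log\bP\left(\left|\nu_n(\bD)-\frac n2\right|\ge t\right)\sim-\frac{t^2}{2\sigma^2n},
\end{equation}
and the probability in \eqref{eq:yakir} equals $\exp(-(1+o(1))n^{4/5}/(2\sigma^2))$. For $x$ up to a small power of $n$, Theorem~\ref{thm:cramer} gives the normal approximation with relative error tending to zero. If a random Littlewood polynomial is chosen for each $n$, with any dependence between the degrees, then \eqref{eq:mdp} and the Borel--Cantelli lemmas give
\[
\limsup_{n\to\infty}\frac{|\nu_n(\bD)-n/2|}{\sqrt{n\log n}}\le\sqrt2\,\sigma\qquad\text{almost surely},
\]
with equality for independent polynomials. The previous bound on the numerator was $\cO(n^{3/4}\sqrt{\log n})$ \cite{kawada}.

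Formula \eqref{eq:mdp} cannot extend to all $t\le n/2$, because $1+z+\cdots+z^{n-1}$ has no roots in $\bD$ and $\log2<1/(8\sigma^2)$. We do not determine the constant in the exponent when $t$ is proportional to $n$, and we do not prove a local limit theorem. Our value of $\alpha$ is small and is not optimized.

Both theorems rest on the following lemma, which replaces $\nu_n(\bD)$ by a smooth function of the coefficients. The approximation holds for moments of order up to a constant multiple of $n$.

\begin{lemma}\label{lem:key}
Let $\gamma=10^{-3}$. There is $\rho_0>0$ such that whenever $\sqrt{2/n}\le\rho\le\rho_0$, there is a real random variable $Y=Y(X)$, with mean zero and variance $V$, satisfying:
\begin{enumerate}
\item $\|\nu_n(\bD)-\frac n2-Y\|_q+\|\nu_n(\partial\bD)\|_q\lesssim n\rho^{1+\gamma/6}$, where $q=\rho^2n$;
\item $\big|\bE[(Y-\lambda V)e^{\lambda Y}]\big|\lesssim\rho^{1/3}n|\lambda|\,\bE e^{(\re\lambda)Y}$ for all $\lambda\in\bC$ with $|\lambda|\le\rho^{3/4}$;
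\item $|V-\sigma^2n|\lesssim n\rho^{\gamma}$.
\end{enumerate}
\end{lemma}

The difficulty is in item 1. The count $\nu_n(\bD)$ is a winding number, and it is unstable wherever $P$ nearly vanishes on the circle. Resampling $q$ signs moves $P/\sqrt n$ by about $\rho$, whereas we must control $P/\sqrt n$ on much finer scales. To reach them we look for arithmetic progressions of difference $d$ along which the coefficients follow the Thue--Morse pattern, and we resample only the overall sign of each pattern. This leaves order $n$ independent signs, but their effect is multiplied by $\prod_{a<p}(1-z^{2^ad})$, which is very small where $z^d$ is close to $1$. By Dirichlet's theorem, a few values of $d$ suffice for nearly all of the circle.

Several other ingredients are borrowed. The division of the circle into short arcs, handled by the large sieve and Jensen's formula, follows Nguyen and Zeitouni \cite{nguyen_zeitouni}, who proved exponential concentration for real roots of random trigonometric polynomials. Kawada \cite{kawada} uses a different conditioning, on the pairs $(X_k,X_{n-1-k})$. Item 2 uses a covariance representation on the cube, in the spirit of \cite{bgh,chatterjee}. The constant \eqref{eq:sigma} is Kawada's, and so is the plan of computing it by smoothing and a fourth cumulant correction. Its Gaussian part goes back to Buckley and Feldheim \cite{buckley_feldheim}, and such corrections for real roots appear in \cite{bcp,dnn}. We include a proof of item 3 because we need it for $Y$, uniformly in $\rho$.

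In Section~\ref{sec:main} we derive the theorems from Lemma~\ref{lem:key}. In Section~\ref{sec:smooth} we prove that lemma from three estimates, which are established in Sections~\ref{sec:resample}, \ref{sec:mgf} and \ref{sec:var}.

\subsection*{Notation}
The constants $C,c>0$, and those implied by $\lesssim$, $\asymp$ and $\cO$, are absolute. We write $\|\cdot\|_q$ for the $L^q(\bP)$ norm, $|x|$ for the Euclidean norm, $\|t\|_{\bR/\bZ}:=\dist(t,\bZ)$, $\dd\mu(s):=\mathrm ds/(2\pi)$, and $\dd A$ for area. For $F$ on $\{-1,1\}^n$, let $D_kF$ be half the difference between the values of $F$ with $x_k=1$ and with $x_k=-1$, and let $DF:=(D_kF)_k$. We use three standard facts.
\begin{enumerate}
\item[(A)] $\|F-\bE F\|_q\lesssim\sqrt q\,\big\||DF|\big\|_q$ for $q\ge2$ \cite[Theorem~2]{bblm}.
\item[(B)] If $F$ is convex and $1$-Lipschitz on $\bR^n$, then $\|F(X)-\bE F(X)\|_q\lesssim\sqrt q$ for $q\ge2$ \cite{talagrand}.
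\item[(C)] A law on $\{-1,1\}^n$ with relative entropy $H$ with respect to the uniform law can be coupled with the uniform law so that the expected number of differing coordinates is at most $\sqrt{nH/2}$ \cite{marton}.
\end{enumerate}

\section{Proof of main results}\label{sec:main}
In this section we assume Lemma~\ref{lem:key}.

\begin{proof}[Proof of Theorem~\ref{thm:cramer}]
We treat the sign $+$ and the open disk. For the other sign one replaces $Y$ by $-Y$, and item 1 of Lemma~\ref{lem:key} also covers the closed disk. Put
\[
y:=1+x,\qquad\eps:=\frac y{\sqrt n},\qquad\beta:=\frac\gamma{20},\qquad\rho:=\eps^{1-\beta},\qquad q=\rho^2n=y^2\eps^{-2\beta}.
\]
We may assume that $\eps$ is smaller than any fixed constant. Take $Y$ from Lemma~\ref{lem:key} and let $Z:=Y/\sqrt V$. Since $\rho^{1+\gamma/6}\le\eps^{1+2\beta}$, item 1 and Markov's inequality give $|\nu_n(\bD)-\frac n2-Y|\lesssim\sqrt n\,y\eps^{2\beta}$ outside an event of probability $e^{-q}$. By item 3, $V=\sigma^2n(1+\cO(\eps^{2\beta}))$. So, with $\tau:=Cy\eps^{2\beta}$ and $C\ge1$ large,
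\[
\bP(Z\ge x+\tau)-e^{-q}\le\bP\Big(\nu_n(\bD)-\frac n2\ge x\sigma\sqrt n\Big)\le\bP(Z\ge x-\tau)+e^{-q}.
\]
The term $e^{-q}$ is smaller than $\eps e^{-Cy^2}$ for any fixed $C$. The theorem will therefore follow, with $\alpha=\beta/2$, from
\begin{equation}\label{eq:goal}
\log\bP(Z\ge v)=\log\tail(x)+\cO(y^2\eps^{\beta/2})\qquad\text{for }|v-x|\le\tau .
\end{equation}
Let $\varphi(z):=\bE e^{zZ}$ and $\theta:=\eps^{3/10}$. Item 2 gives
\begin{equation}\label{eq:ode}
|\varphi'(z)-z\varphi(z)|\le\theta|z|\varphi(\re z)\qquad\text{for }|z|\le y\eps^{-1/5}.
\end{equation}
In particular, $|\log\varphi(a)-a^2/2|\le\theta a^2$ for real $a$ in this range.

Suppose first that $y\ge\eps^{-\beta}$, so that $y/2\le v\le2y$. Chernoff's bound gives $\bP(Z\ge v)\le e^{-v^2/2+\theta v^2}$. For the lower bound put $w:=y\eps^{\beta/2}$ and $a:=v+w$, and let $\bQ$ have density $e^{aZ}/\varphi(a)$. Then $\bE_\bQ e^{\pm w(Z-a)}\le e^{w^2/2+C\theta y^2}$, whence
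\[
\bQ(|Z-a|>w)\le2e^{-w^2/2+C\theta y^2}\le\tfrac12 .
\]
It follows that $\bP(Z\ge v)\ge\frac12\varphi(a)e^{-a(a+w)}\ge e^{-v^2/2-Cyw}$. As $\log\tail(x)=-x^2/2+\cO(y)$ and $y\le y^2\eps^\beta$, we obtain \eqref{eq:goal}.

Now suppose that $y<\eps^{-\beta}$, so that $\varphi(y)=e^{y^2/2}(1+\cO(\theta y^2))$. Integrating the derivative of $\varphi(z)e^{-z^2/2}$ along a vertical segment and using \eqref{eq:ode}, we get
\begin{equation}\label{eq:vertical}
|\varphi(z)-e^{z^2/2}|\lesssim\theta|z|^2e^{y^2/2},\qquad z=y+it,
\end{equation}
when $|z|\le y\eps^{-1/5}$. For larger $|z|$ we have $\theta|z|^2\ge1$, and \eqref{eq:vertical} is trivial. Let $b:=\eps^{1/10}$ and let $g$ be an independent standard normal variable. Then
\[
\bP(Z+bg\ge v')=\frac1{2\pi}\int_\bR\varphi(z)e^{b^2z^2/2-zv'}\frac{\mathrm dt}z,\qquad z=y+it,
\]
and the same formula holds with a standard normal variable in place of $Z$. For $|v'-x|\le2\tau$ we subtract the two formulas and use \eqref{eq:vertical} and $by\le1$, to find that
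\[
\bP(Z+bg\ge v')=\tail\Big(\frac{v'}{\sqrt{1+b^2}}\Big)+\cO\big(\theta b^{-2}e^{-v'^2/2}\big)=\tail(x)\Big(e^{\cO(y^2\eps^{2\beta})}+\cO(\eps^{1/20})\Big).
\]
Here we used $y\tau\lesssim y^2\eps^{2\beta}\le1$, $|(\log\tail)'(t)|\lesssim1+|t|$ and $e^{-x^2/2}\lesssim y\tail(x)$. Finally, $\bP(|bg|>\tau)\le e^{-q}$. Taking $v'=v\pm\tau$ gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Bounded values of $n$ are absorbed in the constants. If $c_1>0$ is small, $n$ is large and $t\le c_1n$, then Theorem~\ref{thm:cramer} applies to $x=t/(\sigma\sqrt n)$, with right-hand side at most $(1+x)^2/8$. This gives both inequalities. For $c_1n\le t\le n/2$, the upper bound follows from the case $t=c_1n$. The lower bound follows from $\bP(\nu_n(\bD)=0)\ge2^{-n}$.
\end{proof}

\section{Smoothing the winding number}\label{sec:smooth}
From now on $\rho$ and $q$ are as in Lemma~\ref{lem:key}, $\ell:=\log(1/\rho)$ and $\eta:=1/100$. We take $\rho_0$ as small as needed, which also makes $n\ge2\rho^{-2}$ large.

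For $x\in\bR^n$ and $s\in\bC$ put
\[
\omega_k:=\frac kn-\frac{n-1}{2n},\qquad e_k(s):=\frac{e^{i\omega_ks}}{\sqrt n},\qquad f_x:=\sum_{k=0}^{n-1}x_ke_k,\qquad f:=f_X .
\]
Thus $|\omega_k|<\frac12$, $f_x(s+2\pi n)=(-1)^{n-1}f_x(s)$, and $f(s)=e_0(s)P(e^{is/n})$. Integrals against $\mu$ are over $[0,2\pi n]$ unless stated otherwise, so that $\int|f_x|^2\dd\mu=|x|^2$ and $\int|f_x'|^2\dd\mu\le|x|^2$. For real $s$ with $f(s)\ne0$,
\begin{equation}\label{eq:poisson}
\im\frac{f'(s)}{f(s)}=\frac1{2n}\sum_{z:\,P(z)=0}\frac{1-|z|^2}{|e^{is/n}-z|^2}.
\end{equation}
Integrating these Poisson kernels gives
\begin{equation}\label{eq:winding}
\int\im\frac{f'}f\dd\mu=\nu_n(\bD)+\frac12\nu_n(\partial\bD)-\frac{n-1}2 .
\end{equation}

Fix a smooth real radial function $K$, supported in $\bD$, with $\int K\dd A=1$ and $\int K(z)|z|^{2j}\dd A=0$ for $1\le j\le m_0:=40/(\gamma\eta)$. Put $K_\delta:=\delta^{-2}K(\cdot/\delta)$ and
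\[
h_\delta(z):=\Big(K_\delta*\frac1z\Big)(z)=\frac1z\int_{|w|\le|z|}K_\delta(w)\dd A(w),\qquad W_\delta:=\int\im\big(f'h_\delta(f)\big)\dd\mu .
\]
The function $h_\delta=\delta^{-1}h_1(\cdot/\delta)$ is smooth and odd, equals $1/z$ for $|z|\ge\delta$, and satisfies $\bar\partial h_\delta=\pi K_\delta$. We also fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$.

We call the intervals $I_j:=[2\pi j,2\pi(j+1)]$, $j\in\bZ/n\bZ$, \emph{windows}. Let
\[
M_j(x):=\sum_{l\ge0}|f_x^{(l)}(2\pi j)|,\qquad M_j:=M_j(X).
\]
The discrete Parseval identity gives $\sum_j|f_x^{(l)}(2\pi j)|^2\le4^{-l}|x|^2$. Together with Taylor's formula, this yields
\begin{equation}\label{eq:sieve}
\sum_jM_j(x)^2\le4|x|^2,\qquad|f_x^{(l)}(s)|\le M_j(x)e^{|s-2\pi j|}\quad(s\in\bC,\ l\ge0).
\end{equation}
Let $\cT:=\sum_j(M_j-\ell)_+^2$. Khintchine's inequality gives $\|M_j\|_r\lesssim\sqrt r$ for all $r\ge1$, so $\bE\cT\lesssim ne^{-c\ell^2}\le q$. Each $M_j(\cdot)$ is a seminorm, so by \eqref{eq:sieve} the function $\sqrt\cT$ is convex and $2$-Lipschitz. Hence (B) gives
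\begin{equation}\label{eq:T}
\|\cT\|_q\lesssim q .
\end{equation}
Finally, let $N(\delta)$ be the number of windows with $\min_{I_j}|f|\le\delta$, and put
\[
u(\delta):=\|N(\delta)\|_q,\qquad m_j(\delta):=\int_{I_j}\one_{\{|f|\le\delta\}}\Big(1+\frac{|f'|}\delta\Big)\dd\mu .
\]

\begin{claim}\label{claim:det}
Let $\rho^3\le\delta\le1$. For every set $\mathcal J$ of windows,
\begin{equation}\label{eq:mass}
\sum_{j\in\mathcal J}\big(m_j(\delta)+m_j(\delta)^2\big)\lesssim\ell^2\min\{|\mathcal J|,N(\delta)\}+\cT .
\end{equation}
Moreover,
\begin{equation}\label{eq:finest}
\Big|\nu_n(\bD)-\frac n2-W_\delta\Big|+\nu_n(\partial\bD)\lesssim1+\ell^2N(\delta)+\cT .
\end{equation}
\end{claim}

\begin{proof}
Put $L_j:=\log(3+M_j/\delta)$. Then $1\le L_j\lesssim\ell+(M_j-\ell)_+$, so the sum of $L_j^2$ over any $b$ windows is $\lesssim\ell^2b+\cT$. There is a Taylor polynomial $F$ of $f$ at $2\pi j$, of degree $\lesssim L_j$, with $|f-F|+|f'-F'|\le\delta$ on $I_j$. A real polynomial $g$ satisfies $\int\one_{\{|g|\le2\delta\}}|g'|\dd s\le4\delta\deg g$. Applying this to $\re F$ and $\im F$ gives $m_j(\delta)\lesssim L_j$. At most $N(\delta)$ of the $m_j(\delta)$ are nonzero, and \eqref{eq:mass} follows.

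Call the windows counted by $N(\delta)$ active. By \eqref{eq:winding} and the formula for $h_\delta$, it remains to bound the integral of $|\im(f'/f)|$ over the active windows, and the number of real zeros of $f$ in them. If all windows are active, both are at most $n$, by \eqref{eq:poisson}. Otherwise split the active windows into maximal cyclic runs. Consider a run of $b$ windows preceded by the inactive window $I_j$, and put $s_0:=2\pi j$. For $0\le\psi<\pi$ the entire function
\[
g_\psi(s):=\frac1{2i}\Big(e^{-i\psi}f(s)-e^{i\psi}\overline{f(\bar s)}\Big)
\]
equals $\im(e^{-i\psi}f)$ on $\bR$. It is bounded by $M_je^{|s-s_0|}$, and $|g_\psi(s_0)|\ge\delta|\sin(\psi-\arg f(s_0))|$. By Jensen's formula, the number $n_\psi$ of its zeros in the run satisfies
\[
n_\psi\lesssim b+L_j+\log\frac1{|\sin(\psi-\arg f(s_0))|}.
\]
The variation of $\arg f$ over the run is at most $\int_0^\pi n_\psi\dd\psi\lesssim b+L_j$. A real zero of $f$ is a zero of every $g_\psi$, of at least the same multiplicity, so the number of these in the run is also $\lesssim b+L_j$. There are at most $N(\delta)$ runs, and they have distinct indices $j$. Summing over them proves \eqref{eq:finest}.
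\end{proof}

The next proposition is the core of the argument. It is proved in Section~\ref{sec:resample}.

\begin{proposition}\label{prop:resample}
Let $\rho^3\le\delta\le\rho^{\gamma/4}$ and $\cE(\delta):=\delta^{-3\eta}\big(\sqrt{q\,u(3\delta)}+q\big)$. Then
\[
\|W_\delta-W_{2\delta}\|_q\le\cE(\delta)\qquad\text{and}\qquad u(\delta/2)\le\delta^{0.9\eta}\,u(3\ell\delta^{1-\eta})+\cE(\delta).
\]
\end{proposition}

We can now define $Y$. Put $\delta_0:=\rho^\gamma$, $B:=\delta_0^{-10}$, and
\[
J_0(z,w):=\im\big(wh_{\delta_0}(z)\big),\qquad J(z,w):=J_0(z,w)\chi(\delta_0w),\qquad Y(x):=\int J(f_x,f_x')\dd\mu .
\]
The derivatives of order $0,\ldots,8$ are $\cO(B)$ for $J$ and $\cO(B(1+|w|))$ for $J_0$. We have $Y(-x)=Y(x)$. Reversing the order of the coordinates conjugates $f_x$ on $\bR$ and changes the sign of $Y$. So $Y$ has mean zero for any i.i.d.\ coordinates. Let $V:=\Var Y(X)$. The following two lemmas are proved in Sections~\ref{sec:mgf} and~\ref{sec:var}.

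\begin{lemma}\label{lem:mgf}
For $\lambda\in\bC$ with $|\lambda|\le1$,
\[
\big|\bE[(Y-\lambda V)e^{\lambda Y}]\big|\lesssim B^3n|\lambda|\big(|\lambda|+n^{-1/2}\big)^{1/2}\,\bE e^{(\re\lambda)Y}.
\]
\end{lemma}

\begin{lemma}\label{lem:var}
We have $|V-\sigma^2n|\lesssim\delta_0n+B^2n^{3/4}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Items 2 and 3 follow from these two lemmas, since $B=\rho^{-1/100}$ and $n^{-1/2}\le\rho$.

For item 1 we first bound $u$. Apply the second inequality of Proposition~\ref{prop:resample} at scale $2\delta$. Since $u$ is increasing and $\delta^{-3\eta}\sqrt{qu}\le\delta^\eta u+\delta^{-7\eta}q$, we obtain
\[
u(\delta)\le\delta^{0.8\eta}\,u(\delta^{1-1.1\eta})+\delta^{-8\eta}q\qquad\text{for }\rho^3\le\delta\le\rho^{\gamma/3}.
\]
It follows that
\[
u(\delta)\le n\big(\delta\rho^{-\gamma/3}\big)^{2/3}+2\delta^{-8\eta}q\qquad\text{for }\rho^3\le\delta\le1 .
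\]
Indeed, this is trivial for $\delta\ge\rho^{\gamma/3}$, and it passes from $\delta^{1-1.1\eta}$ to $\delta$ because $0.8>\frac23\cdot1.1$. For $\rho^3\le\delta\le\delta_0$ we have $\rho^{-\gamma/3}\le\delta^{-1/3}$, so
\[
u(3\delta)\lesssim n\delta^{4/9}+\delta^{-8\eta}q,\qquad\|W_\delta-W_{2\delta}\|_q\le\cE(\delta)\lesssim n\rho\,\delta^{1/6}+\delta^{-7\eta}q .
\]
Choose an integer $j$ with $\delta_*:=2^{-j}\delta_0\in[\rho^3,2\rho^3)$. Summing over the dyadic scales between $\delta_*$ and $\delta_0$ gives
\[
\|W_{\delta_*}-W_{\delta_0}\|_q\lesssim n\rho^{1+\gamma/6}+n\rho^{2-21\eta}.
\]
By \eqref{eq:T}, the right-hand side of \eqref{eq:finest} at scale $\delta_*$ has norm $\lesssim\ell^2n\rho^{4/3}$.

Finally, suppose that $|f'|\ge1/\delta_0$ somewhere on $I_j$. Then \eqref{eq:sieve} gives $M_j\ge2\ell$, and hence $|f'|\lesssim(M_j-\ell)_+^2$ on $I_j$. So $|W_{\delta_0}-Y|\lesssim\cT/\delta_0$, which has norm $\lesssim n\rho^{2-\gamma}$. Adding the three bounds proves item 1.
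\end{proof}

\section{Proof of Proposition \ref{prop:resample}}\label{sec:resample}
Put
\[
\Delta:=\delta^{1-\eta},\qquad\Lambda:=\frac\Delta\delta=\delta^{-\eta},\qquad p:=6000,\qquad\kappa:=\Delta^{1/p}.
\]
Then $\Lambda\le n^{1/50}$, $\kappa^{-3}\le\delta^{-\eta/20}$, and $\kappa$ is as small as we wish. We will estimate
\[
F:=\int H\Big(\frac f\delta,\frac{f'}\delta\Big)\dd\mu
\]
for the two functions
\[
H_1(z,w):=\im\big(wg(z)\big),\quad\text{where }g:=h_1-h_2,\qquad\text{and}\qquad H_2(z,w):=\chi(z)\sqrt{1+|w|^2}.
\]
Both vanish for $|z|\ge2$, and their derivatives of order $0,1,2$ are $\cO(1+|w|)$. In particular, $I_j$ contributes $\cO(m_j(3\delta))$ to $F$.

For $H_1$ we have $F=W_\delta-W_{2\delta}$. For $H_2$ we have $N(\delta/2)\le4\pi F$. To see this, consider a window on which $\min|f|\le\delta/2$. Either $|f|\le\delta$ throughout it, or the curve $f$ has length at least $\delta/2$ inside $\{|z|\le\delta\}$. In both cases the window contributes at least $1/(4\pi)$.

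\subsection*{Dividing the circle}
Call $I_j$ \emph{exceptional} if $\|d_0j/n\|_{\bR/\bZ}<\rho^2\kappa^{-2}$ for some integer $1\le d_0\le1/\kappa$. Each $d_0$ accounts for at most $2q\kappa^{-2}+d_0$ windows, so at most $3\kappa^{-3}q$ windows are exceptional. By \eqref{eq:mass} and \eqref{eq:T}, their contribution to $F$ has norm $\lesssim\ell^2\kappa^{-3}q$.

For any other $j$, Dirichlet's theorem gives $d_0\le1/\kappa$ with $\rho^2\kappa^{-2}\le\|d_0j/n\|_{\bR/\bZ}\le\kappa$. Multiplying $d_0$ by a power of two, we find $d$ with
\[
\kappa\le\|dj/n\|_{\bR/\bZ}\le2\kappa,\qquad d\le2\kappa^2\rho^{-2}\le\kappa^2n .
\]
Assign one such $d$ to $I_j$. Only $\cO(\ell/\kappa)$ values of $d$ occur. Let $E_d$ be the union of the windows assigned to $d$, and let $F_d$ be their contribution to $F$. Define the Thue--Morse signs $t_l=\pm1$, and the function $Q_d$, by
\[
\prod_{a=0}^{p-1}(1-z^{2^a})=\sum_{l=0}^{2^p-1}t_lz^l,\qquad Q_d(s):=\sum_{l=0}^{2^p-1}t_le^{ilds/n}.
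\]
For $s\in E_d$ we have $\kappa/2\le\|ds/(2\pi n)\|_{\bR/\bZ}\le3\kappa$. So each of the $p$ factors of $Q_d(s)$ has modulus $\asymp\kappa$ and derivative $\cO(d/n)=\cO(\kappa)$. Therefore
\begin{equation}\label{eq:Q}
|Q_d|\asymp\Delta,\qquad|Q_d'|\lesssim\Delta\qquad\text{on }E_d .
\end{equation}

\subsection*{Resampling}
Fix $d$. Since $2^pd\le n/2$, cutting $\{0,\ldots,n-1\}$ into blocks of length $2^pd$ produces at least $2^{-p-1}n$ disjoint progressions $\{k+ld:0\le l<2^p\}$. Call such a progression \emph{free} if $X_{k+ld}=y_kt_l$ for all $l$, for some sign $y_k$. Let $S$ be the set of initial points of the free progressions. The progressions are free independently, each with the same fixed positive probability. So $|S|\ge c_0n$ outside an event of probability $e^{-cn}$, for some absolute $c_0>0$.

Let $\cF_d$ be generated by $S$ and by the coefficients outside the free progressions, and write $\bE_d:=\bE[\,\cdot\mid\cF_d]$. Given $\cF_d$, the $y_k$ with $k\in S$ are independent uniform signs, and
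\[
f=f_0+\zeta,\qquad\zeta:=Q_d\sum_{k\in S}y_ke_k .
\]
Here $f_0$ is $\cF_d$-measurable and $\int|f_0'|\dd\mu\le n$.

Regard $F_d$ as a smooth function of $y\in\bR^S$, and write $m_j=m_j(3\delta)$. By \eqref{eq:sieve} and \eqref{eq:Q}, its derivative in a direction $v$ is at most
\[
C\Lambda\sum_jM_j(v)\,m_j\lesssim\Lambda|v|\Big(\sum_jm_j^2\Big)^{1/2}.
\]
Moving one $y_k$ within $[-1,1]$ moves $(f/\delta,f'/\delta)$ on $E_d$ by at most $C\Lambda/\sqrt n\le1$. Along such a segment we therefore have $|\partial_k^2F_d|\lesssim\Lambda^2n^{-1}\sum_jm_j$, with the $m_j$ evaluated at the starting point. By Taylor's formula, Cauchy--Schwarz and \eqref{eq:mass}, the discrete gradient in $y$ satisfies
\[
|DF_d|^2\lesssim\Lambda^2\sum_jm_j^2+\frac{\Lambda^4}n\Big(\sum_jm_j\Big)^2\lesssim\Lambda^4\big(\ell^2N(3\delta)+\cT\big).
\]
We apply (A) conditionally on $\cF_d$, average its $q$-th power, and use \eqref{eq:T}. The result is
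\begin{equation}\label{eq:fluct}
\|F_d-\bE_dF_d\|_q\lesssim\ell\Lambda^2\big(\sqrt{q\,u(3\delta)}+q\big).
\end{equation}

\subsection*{The conditional mean}
If $|S|<c_0n$, call every window \emph{degenerate}. Otherwise call $I_j$ degenerate if $|\sum_{k\in S}e^{2i\omega_ks}|>|S|/2$ for some $s\in I_j$. This sum equals $\sqrt nf_{\one_S}(2s)$, so on $I_j$ it is $\cO(\sqrt nM_{2j}(\one_S))$. By \eqref{eq:sieve}, only $\cO(n/|S|)=\cO(1)$ windows are degenerate in the second case. The number of degenerate windows is thus $\cF_d$-measurable, with norm at most $C+ne^{-c/\rho^2}\lesssim q$. By \eqref{eq:mass} and \eqref{eq:T}, their contribution to $\bE_dF_d$ has norm $\lesssim\ell^2q$.

Now let $s$ lie in a nondegenerate window of $E_d$. For $\xi\in\bC$ with $|\xi|\le n^{1/4}$, put $a_k:=\xi\cdot(Q_de_k)(s)/\delta$, where $\xi\cdot z=\re(\bar\xi z)$. By \eqref{eq:Q} and nondegeneracy,
\[
|a_k|\le\frac{C\Lambda|\xi|}{\sqrt n}\le1,\qquad\sum_{k\in S}a_k^2\ge\frac{|\xi|^2|Q_d(s)|^2|S|}{4n\delta^2}\ge c\Lambda^2|\xi|^2 .
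\]
Evaluating all functions at $s$, we obtain
\begin{equation}\label{eq:char}
\begin{split}
\big|\bE_de^{i\xi\cdot f/\delta}\big|&=\prod_{k\in S}\cos a_k\le e^{-c\Lambda^2|\xi|^2},\\
\big|\bE_d\zeta'e^{i\xi\cdot f/\delta}\big|&\le\sum_{k\in S}|(Q_de_k)'||\tan a_k|\prod_{l\in S}\cos a_l\lesssim\Delta\Lambda|\xi|e^{-c\Lambda^2|\xi|^2}.
\end{split}
\end{equation}

Consider $H_1$. The function $g$ is smooth and compactly supported, and $\bar\partial g=\pi(K_1-K_2)$. The vanishing moments of $K$ therefore give $|\widehat g(\xi)|\lesssim|\xi|^{m_0}$. We use Fourier inversion, with \eqref{eq:char} for $|\xi|\le n^{1/4}$ and the rapid decay of $\widehat g$ elsewhere. Since $\Lambda^{-m_0}\le\rho^{10}$ and $\delta\ge\rho^3$,
\[
|\bE_dH_1(f/\delta,f'/\delta)|\lesssim\delta^{-1}(1+|f_0'|)\big(\Lambda^{-m_0}+n^{-10}\big)\lesssim\rho^7(1+|f_0'|).
\]
Integrating over $s$ and adding the degenerate windows gives
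\begin{equation}\label{eq:mean1}
\|\bE_dF_d\|_q\lesssim\ell^2q\qquad\text{for }H=H_1 .
\end{equation}

Consider $H_2$. Fourier inversion and \eqref{eq:char} now give $\bE_d\chi(f/\delta)\lesssim\Lambda^{-2}$. Let $\cG$ be the event $|\zeta|+|\zeta'|\le\ell\Delta$ at the point $s$. By Hoeffding's inequality and \eqref{eq:Q}, its complement has conditional probability $\cO(e^{-c\ell^2})$. By Cauchy--Schwarz, the complement contributes at most $\rho^7(1+|f_0'|)$ to $\bE_dH_2(f/\delta,f'/\delta)$. Put
\[
A_0:=\one_{\{|f_0|\le2\ell\Delta\}}\Big(1+\frac{|f_0'|}{\ell\Delta}\Big),\qquad A_1:=\one_{\{|f|\le3\ell\Delta\}}\Big(1+\frac{|f'|}{3\ell\Delta}\Big).
\]
On $\cG$ we have $H_2(f/\delta,f'/\delta)\le2\ell\Lambda A_0\chi(f/\delta)$ and $A_0\le3A_1$. As $A_0$ is $\cF_d$-measurable and $\cG$ has conditional probability at least $\frac12$, we get $A_0\le6\,\bE_dA_1$. Hence
\[
\bE_dH_2(f/\delta,f'/\delta)\lesssim\ell\Lambda^{-1}\bE_dA_1+\rho^7(1+|f_0'|).
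\]
Since $\int A_1\dd\mu=\sum_jm_j(3\ell\Delta)$, the bounds \eqref{eq:mass} and \eqref{eq:T} give
\begin{equation}\label{eq:mean2}
\|\bE_dF_d\|_q\lesssim\ell^3\Lambda^{-1}u(3\ell\Delta)+\ell^2q\qquad\text{for }H=H_2 .
\end{equation}

It remains to sum \eqref{eq:fluct}, and \eqref{eq:mean1} or \eqref{eq:mean2}, over the $\cO(\ell/\kappa)$ values of $d$, and to add the exceptional windows. For any fixed $C$ we have $C\ell^4\kappa^{-3}\le\delta^{-\eta/10}$ when $\rho_0$ is small. Both inequalities of the proposition follow. \qed

\section{Proof of Lemma \ref{lem:mgf}}\label{sec:mgf}
Differentiating under the integral, and using $|e_k|,|e_k'|\le n^{-1/2}$ and Parseval's identity, we find that on all of $\bR^n$
\begin{equation}\label{eq:derivs}
|\partial_k^jY|\lesssim Bn^{1-j/2}\ \ (0\le j\le8),\quad|\nabla Y|\lesssim B\sqrt n,\quad\|\nabla^2Y\|_{\mathrm{op}}\lesssim B,\quad|\nabla\partial_k^2Y|\lesssim\frac B{\sqrt n}.
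\end{equation}
On the cube, Taylor's formula gives $D_kY=\partial_kY-x_k\partial_k^2Y+\cO(Bn^{-1/2})$. Distinct points of the cube are at distance at least $2$, so
\begin{equation}\label{eq:lip}
|DY(x)|\lesssim B\sqrt n,\qquad|DY(x)-DY(x')|\lesssim B|x-x'|\qquad\text{for }x,x'\in\{-1,1\}^n .
\end{equation}
The second bound implies $|D(D_kY)|=|D_k(DY)|\lesssim B$. Since $Y$ is even, $D_kY$ is odd and has mean zero. Hence (A) gives $\|D_kY\|_4\lesssim B$.

Write $Y=\sum_{I\ne\emptyset}c_I\prod_{k\in I}x_k$ on the cube, and put $U:=\sum_{I\ne\emptyset}|I|^{-1}c_I\prod_{k\in I}x_k$. Comparing coefficients shows that for every function $F$ on the cube,
\[
\bE[YF]=\bE\sum_kD_kU\,D_kF,\qquad DU(x)=\int_0^1\bE\,(DY)\big(x\cdot\xi^{(t)}\big)\dd t .
\]
Here $\xi^{(t)}$ is a vector of independent signs of mean $t$, and the product is coordinatewise. The second formula shows that $DU$ also satisfies \eqref{eq:lip}.

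Let $\cM(\lambda):=\bE e^{\lambda Y}$ and $a:=\re\lambda$. Write $Y=Y_k+x_kD_kY$, where $Y_k$ does not depend on $x_k$. Then $D_ke^{\lambda Y}=e^{\lambda Y_k}\sinh(\lambda D_kY)$, while the average of $e^{\lambda Y}$ over $x_k$ is $e^{\lambda Y_k}\cosh(\lambda D_kY)$. For the real parameter $a$ this gives
\[
|\cM'(a)|=\Big|\bE\Big[e^{aY}\sum_kD_kU\tanh(aD_kY)\Big]\Big|\lesssim|a|B^2n\cM(a).
\]
Since $\cM(a)\ge1$, the law $\bQ$ with density $e^{aY}/\cM(a)$ has relative entropy
\[
H=\frac{a\cM'(a)}{\cM(a)}-\log\cM(a)\lesssim|\lambda|^2B^2n .
\]
For complex $\lambda$ we use the inequality $|\sinh w-w\cosh w|\lesssim\min\{|w|^2,|w|\}\cosh(\re w)$, valid for all $w\in\bC$. Put
\[
T:=\sum_kD_kU\,D_kY,\qquad T^*:=\sum_k|D_kU|\min\{|\lambda|(D_kY)^2,|D_kY|\}.
\]
Then $|\cM'(\lambda)-\lambda\bE[Te^{\lambda Y}]|\lesssim|\lambda|\cM(a)\,\bE_\bQ T^*$, and so
\begin{equation}\label{eq:stein}
|\cM'(\lambda)-\lambda V\cM(\lambda)|\lesssim|\lambda|\cM(a)\big(\bE_\bQ|T-V|+\bE_\bQ T^*\big).
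\end{equation}
Under the uniform law, $\bE T=V$ and $\bE T^*\le|\lambda|\sum_k\|D_kU\|_2\|D_kY\|_4^2\lesssim|\lambda|B^3n$.

By \eqref{eq:lip}, both $T$ and $T^*$ are $L$-Lipschitz on the cube with $L\lesssim B^2\sqrt n$. Let $F$ be any such function. By (C), its mean under a law of relative entropy $H$ differs from $\bE F$ by $\cO(L(nH)^{1/4})$. Applying this to the uniform law conditioned on $F$ being at least, or at most, its median gives $\bE|F-\bE F|\lesssim Ln^{1/4}$. Applying it next to $|F-\bE F|$ and $\bQ$ gives
\[
\bE_\bQ|F-\bE F|\lesssim L\big(n(1+H)\big)^{1/4}\lesssim B^3n\big(|\lambda|+n^{-1/2}\big)^{1/2}.
\]
Inserting this, for $F=T$ and $F=T^*$, in \eqref{eq:stein} proves the lemma. \qed

\section{Proof of Lemma \ref{lem:var}}\label{sec:var}
Let $G$ be a standard Gaussian vector in $\bR^n$, independent of $X$. Throughout this section we write $\delta=\delta_0$, $h=h_{\delta}$ and $W=W_{\delta}$.

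\subsection*{Comparison with Gaussian coefficients}
For a uniform sign $\xi$ and a smooth function $\psi$,
\[
\bE[\xi\psi(\xi)]=\bE\psi'(\xi)-\tfrac13\bE\psi'''(\xi)+\cO(\sup|\psi^{(4)}|),
\]
since there is no error for cubic polynomials. Put $X^t:=\sqrt tX+\sqrt{1-t}\,G$. Together with Gaussian integration by parts, the last formula gives, for $F$ with bounded derivatives,
\begin{equation}\label{eq:interp}
\frac{\mathrm d}{\mathrm dt}\bE F(X^t)=-\frac t6\sum_k\bE\,\partial_k^4F(X^t)+\cO\Big(\sum_k\sup|\partial_k^5F|\Big).
\end{equation}
Let $\Theta$ be either $Y$ or $n\partial_k^2Y$ for some $k$. In both cases $|\nabla\Theta|\lesssim B\sqrt n$ and $|\partial_l^j\Theta|\lesssim Bn^{1-j/2}$ for all $l$ and $0\le j\le5$. Apply \eqref{eq:interp} to $F=(\Theta-\bE\Theta(G))^2$, with the Gaussian Poincar\'e inequality at $t=0$. This gives
\begin{equation}\label{eq:crude}
\bE\big(\Theta(X^t)-\bE\Theta(G)\big)^2\lesssim B^2n\qquad(0\le t\le1).
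\end{equation}
Now take $F=Y^2$, for which $\partial_k^4F=6(\partial_k^2Y)^2+8\partial_kY\partial_k^3Y+2Y\partial_k^4Y$. By \eqref{eq:derivs} and \eqref{eq:crude}, the last two terms and the error in \eqref{eq:interp} contribute $\cO(B^2\sqrt n)$ in total. Also $\bE(\partial_k^2Y(X^t))^2=(\bE\partial_k^2Y(G))^2+\cO(B^2n^{-1/2})$. Integrating over $t$,
\[
V=\Var Y(G)-\frac12\sum_k\big(\bE\,\partial_k^2Y(G)\big)^2+\cO(B^2\sqrt n).
\]
The derivatives of $J-J_0$ are $\cO(B(1+|w|)\one_{\{|w|\ge1/\delta\}})$. So $\bE|\nabla(Y-W)(G)|^2\lesssim B^2ne^{-c/\delta^2}$ and $\bE|\partial_k^2(Y-W)(G)|\lesssim Be^{-c/\delta^2}$. By the Poincar\'e inequality again, we may replace $Y$ by $W$:
\begin{equation}\label{eq:reduce}
V=\Var W(G)-\frac12\sum_k\big(\bE\,\partial_k^2W(G)\big)^2+\cO(\delta n+B^2\sqrt n).
\end{equation}

\subsection*{The Gaussian variance}
From now on $f=f_G$. Put $R_n(s):=\frac1n\sum_ke^{i\omega_ks}$. Then $\bE f(s)\overline{f(s')}=R_n(s-s')$ and $\bE f(s)f(s')=R_n(s+s')$. Note that $R(s)=\int_{-1/2}^{1/2}e^{i\omega s}\dd\omega$. Summation by parts and a Riemann sum estimate give, for $j\le2$,
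\begin{equation}\label{eq:kernel}
|R_n^{(j)}(s)|\lesssim\frac1{1+\dist(s,2\pi n\bZ)},\qquad|R_n^{(j)}(s)-R^{(j)}(s)|\lesssim\frac{1+|s|}n .
\end{equation}
Let $\phi$ be the stationary circular complex Gaussian process with covariance $R$. We compare $f$ with $\phi$ by Gaussian interpolation: along a segment of covariance matrices $\Sigma$, the mean of a smooth function $\psi$ has derivative $\frac12\sum_{a,b}\Sigma'_{ab}\,\bE\partial_a\partial_b\psi$.

Since $f(-s)=\overline{f(s)}$, we have $W=2\int_0^{\pi n}J_0(f,f')\dd\mu$. For $s,s'\in[0,\pi n]$, let $C_n(s,s')$ be the covariance of the values of $J_0(f,f')$ at $s$ and $s'$. Let $C(s-s')$ be the same quantity for $\phi$. The cross-covariances of $(f,f')$ at the two points are $\cO((1+|s-s'|)^{-1})$, by \eqref{eq:kernel}. Multiply them by a parameter in $[0,1]$ and expand at $0$. The linear term vanishes because $J_0(-z,-w)=J_0(z,w)$. The same applies to $\phi$, so
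\[
|C_n(s,s')|+|C(s-s')|\lesssim B^2(1+|s-s'|)^{-2}.
\]
If $|s-s'|\le n^{1/4}$ and $s,s'\in[\sqrt n,\pi n-\sqrt n]$, then \eqref{eq:kernel} and interpolation give $C_n(s,s')=C(s-s')+\cO(B^2n^{-1/2})$. Consequently,
\begin{equation}\label{eq:stationary}
\Var W(G)=\frac1{\pi^2}\iint_{[0,\pi n]^2}C_n(s,s')\dd s\dd s'=\frac n\pi\int_\bR C(s)\dd s+\cO(B^2n^{3/4}).
\end{equation}

To compute $C(s)$, put
\[
z_1:=\phi(0),\quad z_2:=\phi(s),\quad Z_1:=\phi'(0)h(z_1),\quad Z_2:=\phi'(s)h(z_2),
\]
and
\[
\Gamma(s):=\bE\,h(z_1)\overline{h(z_2)},\qquad\Pi(s):=\pi^2\,\bE K_\delta(z_1)K_\delta(z_2).
\]
The values of $\phi$ and $\phi'$ at one point are independent, so $\bE Z_1=\bE Z_2=0$. Furthermore, $\bE\phi'(s)\bar z_1=-\bE\phi'(0)\bar z_2=R'(s)$ and $\bE\phi'(0)\overline{\phi'(s)}=-R''(s)$. Gaussian integration by parts and $\bar\partial h=\pi K_\delta$ give
\begin{gather*}
\bE Z_1Z_2=-R'^2\,\Pi,\qquad\bE Z_1\overline{Z_2}=-R''\Gamma-R'^2\,\bE\,\partial h(z_1)\overline{\partial h(z_2)},\\
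\Gamma'=R'\big(\bE\,\partial h(z_1)\overline{\partial h(z_2)}+\Pi\big).
\end{gather*}
Hence
\[
C=\tfrac12\re\bE\big[Z_1\overline{Z_2}-Z_1Z_2\big]=-\tfrac12\re(R'\Gamma)'+R'^2\,\Pi .
\]
The first term integrates to zero, as $\Gamma$ is bounded and $R'$ vanishes at infinity. The density of $(z_1,z_2)$ is largest at the origin, where it equals $\pi^{-2}(1-R^2)^{-1}$. Its explicit form shows that
\[
\Pi=\frac1{1-R^2}\Big(1+\cO\Big(\min\Big\{1,\frac{\delta^2}{1-R^2}\Big\}\Big)\Big).
\]
Since $1-R^2\asymp\min\{1,s^2\}$ and $R'^2/(1-R^2)\lesssim(1+s^2)^{-1}$, we conclude that
\begin{equation}\label{eq:cG}
\int_\bR C(s)\dd s=\int_\bR\frac{R'^2}{1-R^2}\dd s+\cO(\delta).
\end{equation}

\subsection*{The correction term}
The function $e_kh(f)$ is $2\pi n$-periodic. Differentiating $W$ and integrating by parts therefore gives $\partial_kW=2\pi\int K_\delta(f)\im(f'\bar e_k)\dd\mu$. Hence
\[
\partial_k^2W=2\pi\int\Big(\frac{\omega_k}nK_\delta(f)+\big(\nabla K_\delta(f)\cdot e_k\big)\im(f'\bar e_k)\Big)\dd\mu .
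\]
By \eqref{eq:kernel} and interpolation, replacing $f$ by $\phi$ changes the mean of this integral by $\cO(Bn^{-1}\log n)$. For $\phi$, the second term has mean zero by independence, and $\pi\bE K_\delta(\phi(0))=1+\cO(\delta^2)$. So $\bE\partial_k^2W(G)=2\omega_k+\cO(\delta+Bn^{-1/2})$. It follows that
\[
\frac12\sum_k\big(\bE\,\partial_k^2W(G)\big)^2=\frac n6+\cO(\delta n+B^2\sqrt n).
\]
By Plancherel's theorem, $\frac1\pi\int_\bR R'^2\dd s=\frac16$. Combining this with \eqref{eq:reduce}, \eqref{eq:stationary} and \eqref{eq:cG}, we arrive at
\[
V=\frac n\pi\int_\bR\Big(\frac{R'^2}{1-R^2}-R'^2\Big)\dd s+\cO(\delta n+B^2n^{3/4})=\sigma^2n+\cO(\delta n+B^2n^{3/4}),
\]
which is the statement of the lemma. \qed

\end{document}
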